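\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Components of the space of minimal surfaces]{The connected components of the moduli space of equivariant minimal surfaces in a symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\HH}{\mathbb{HH}}
\newcommand{\OH}{\mathbb{OH}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
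\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\h}[2]{\langle{#1},{#2}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Loftin and McIntosh found the dimension and the connected components of the moduli space of equivariant minimal immersions of the Poincar\'e disc into $\RH^4$. We treat every irreducible non-compact symmetric space of dimension at least five, of any rank, in every genus $g\geq 2$. The moduli space is a local complete intersection of the expected dimension. Its components correspond bijectively to those of the character variety, except that maximal components are missed when the target is Hermitian and not of tube type. The bound five is sharp. We count the components explicitly in rank one; for $\RH^n$ with $n\geq5$ there are two.
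\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, let $N$ be an irreducible symmetric space of non-compact type, and let $G$ be the identity component of its isometry group. An equivariant minimal surface is a conformal minimal immersion $f:\caD\to N$ of the Poincar\'e disc, together with a Fuchsian representation $c$ of $\pi_1\Sigma$ and a representation $\rho:\pi_1\Sigma\to G$ which $f$ intertwines. Loftin \& McIntosh \cite{LM} organised those with $\rho$ irreducible into a moduli space
\[
\caM(\Sigma,N)\subset\caT_g\times\caR(\pi_1\Sigma,G),
\]
where $\caT_g$ is Teichm\"uller space and $\caR(\pi_1\Sigma,G)$ is the character variety. We write $\caM(\Sigma_c,N)$ for its fibre over $c\in\caT_g$. Their main theorem says that $\caM(\Sigma,\RH^4)$ is a complex manifold of dimension $10(g-1)$ with $4g-5$ components, distinguished by the Euler number of the normal bundle. They conjectured a description of the components in rank one, and left higher rank open.

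The components are also known for $\RH^3$, where the moduli space is connected (see \cite[\S3]{LM}, which credits Alessandrini \& Li), and for $\CH^2$ \cite{LM2,McI}. McIntosh \cite{McI} proved that $\caM(\Sigma,\RH^n)$ is smooth of dimension $(g-1)\dim G$, as is $\caM(\Sigma,\CH^n)$ away from the $\pm$-holomorphic maps. Biswas, Guin \& Kumar \cite{BGK} recently bounded the size of the branched locus for $\CH^2$. In higher rank, some components are accounted for by uniqueness theorems such as Labourie's \cite{Lab} for Hitchin representations in rank two, but uniqueness fails from rank three onwards \cite{SS}. We know of no earlier determination of all the components for any $N$ of dimension greater than four. Our aim is to deal with all of these spaces at once.

\begin{thm}\label{thm:main}
Suppose that $\dim N\geq 5$.
\begin{enumerate}
\item[(i)] $\caM(\Sigma,N)$ is a complex analytic space of pure dimension $(g-1)\dim G$. It is a local complete intersection and is flat over $\caT_g$.
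\item[(ii)] The map $[f,c,\rho]\mapsto[\rho]$ induces an injection
\[
\pi_0\caM(\Sigma,N)\to\pi_0\caR(\pi_1\Sigma,G).
\]
This is a bijection unless $N$ is Hermitian and not of tube type. In that case it misses exactly the components of maximal representations.
\item[(iii)] Each component of $\caM(\Sigma,N)$ meets each fibre $\caM(\Sigma_c,N)$ in a non-empty connected set. Every branched minimal surface with $\rho$ irreducible is a limit of immersed ones with the same conformal structure.
\end{enumerate}
\end{thm}

The dimension bound cannot be lowered. For the four-dimensional space $\CH^2$ there are $2g-2$ components over the single component of Toledo invariant zero \cite[Thm 1.2]{McI}. In rank one we can make the count explicit without knowing $\pi_0\caR(\pi_1\Sigma,G)$ in advance.

\begin{thm}\label{thm:rank1}
If $N$ has rank one and $\dim N\geq5$, the components of $\caM(\Sigma,N)$ are distinguished by the topological class of $\rho$ in $\pi_1G$. Their number is as follows.
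\[
\begin{array}{c|cccc}
N&\RH^k\ (k\geq5)&\CH^k\ (k\geq3)&\HH^k\ (k\geq2)&\OH^2\\ \hline
\text{components}&2&2(k+1)(g-1)-1&2&1
\end{array}
\]
\end{thm}

We compare this with the conjecture of \cite{LM} in Remark \ref{rem:conj}. In higher rank, each known count for a character variety now gives a count for minimal surfaces. For example, by \cite{Hit92}, when $G=PSL(k,\R)$ with $k\geq3$ there are three components for $k$ odd and six for $k$ even. By \cite{Li}, there are $|\pi_1G|$ when $G$ is complex of rank at least two.

As in \cite{LM} we work with Higgs bundles, but we do not parametrise the moduli space. For fixed $c$, conformality is a system of $3g-3$ equations on the Higgs bundle moduli space. By Grothendieck's connectedness theorem, their zero set stays connected when we remove a subset whose dimension is at least two less than the expected one. The main work, in \S\ref{sec:dim}, is to show that the branched surfaces form such a subset. We start from the description of the tangent space by kernel and cokernel sheaves used in \cite{Hit19,McI}. Where the conformality equations fail to be independent, we recover the missing conditions from the torsion of the cokernel. Our use of sections with bounded eigenvalues is modelled on the N\'eron models in Ng\^o's study of the Hitchin fibration \cite{Ngo}.

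In \S\ref{sec:red} we deal with reducible representations. We show that every connected component of the Higgs bundle moduli space is an irreducible variety, and we find the components which contain no irreducible representation. Kim \& Pansu \cite{KP1,KP2} answered the analogous question about Zariski density for classical groups in large genus. The link between a half-space of weights and maximality is their idea; the argument given here covers all $G$ and all $g\geq2$. Both theorems are proved in \S\ref{sec:proof}. We do not determine the singular locus of $\caM(\Sigma,N)$, or whether its image in the character variety is open.

\section{Equivariant minimal surfaces and Higgs bundles.}

Unless stated otherwise, $N$ has dimension $n\geq5$ and rank $r$. We put
\[
d=(g-1)\dim G,\qquad m=3(g-1).
\]
Let $\fg=\fh\oplus\fm$ be the \emph{complexified} Cartan decomposition, with involution $\theta$ and Killing form $\h{\ }{\ }$. Let $H$ be the complexification of a maximal compact subgroup of $G$. The simple factors of $\fg$ have rank at least two. Also $n-r\geq3$, since $n-r$ counts the positive restricted roots with multiplicity.

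\subsection{The moduli spaces.}
We call $\rho$ \emph{irreducible} if it is reductive and commutes with no isometry of $N$ except the identity. For $\RH^n$ this means irreducibility on $\R^{n,1}$, as in \cite{LM}. Indeed, a commuting isometry has a real eigenspace, which is invariant, and a reducible reductive representation commutes with the reflection in a non-degenerate subspace. The choice of convention does not affect the count (Remark \ref{rem:conv}).

Fix $c\in\caT_g$ and write $C=\Sigma_c$, with canonical bundle $K$. A $G$-Higgs bundle $(E,\Phi)$ is a holomorphic principal $H$-bundle $E$ with a section $\Phi\in H^0(E_\fm\otimes K)$; subscripts denote associated bundles. We use the following standard facts \cite{Cor,GGM,Sch,Sim}.

The moduli space $\caH$ of polystable $G$-Higgs bundles, taken with its reduced structure, is quasi-projective and homeomorphic to $\caR(\pi_1\Sigma,G)$. The map $h$ sending $(E,\Phi)$ to the characteristic polynomial of $\ad\Phi$ is proper. At each point of $\caH$ the Higgs vector bundle $(E_\fg,\ad\Phi)$ is polystable of degree zero. Let $\fk$ and $\fp$ be the spaces of holomorphic sections of $E_\fh$ and $E_\fm$ which commute with $\Phi$. These sections are parallel, and $\fk\oplus\fp$ is the complexified Lie algebra of the centraliser of $\rho$, a reductive group. The deformation complex
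\begin{equation}\label{eq:complex}
\ad\Phi:E_\fh\to E_\fm\otimes K
\end{equation}
has $\bH^0=\fk$, $\bH^2=\fp^*$ and $\dim\bH^1=d+\dim\fk+\dim\fp$. The irreducible representations form a smooth Zariski open subset $\caH^*$ of dimension $d$, with tangent spaces $\bH^1$. It carries a universal family locally in the \'etale topology.

The Higgs field is the $(1,0)$ part of the derivative of the equivariant harmonic map. Let $\caZ\subset\caH$ be the zero set of
\[
q=\h{\Phi}{\Phi}\in H^0(K^2)\simeq\C^m .
\]
Then, as explained in \cite[\S2]{LM},
\begin{equation}\label{eq:M}
\caM(\Sigma_c,N)=\{(E,\Phi)\in\caZ\cap\caH^*:\Phi\text{ has no zeroes}\}.
\end{equation}

\subsection{Centralisers.}\label{sec:Lie}
We recall some results of Kostant \& Rallis \cite{KR}. The Jordan components $x_s,x_n$ of $x\in\fm$ lie in $\fm$, and $x_s$ is conjugate into a fixed Cartan subspace $\fa$, of dimension $r$. We have $\dim[\fg,x]=2\dim[\fh,x]$. There are finitely many nilpotent orbits in $\fm$, and each non-zero nilpotent $e\in\fm$ belongs to an $\fsl_2$-triple $(e,\eta,e')$ with $\eta\in\fh$, $e'\in\fm$. Applying this to centralisers shows that $\fm$ is a finite union of sets
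\begin{equation}\label{eq:class}
\Ad H\,(\fc_0^{\mathrm{reg}}+e).
\end{equation}
Here $\fl_0$ is the centraliser of a semisimple element of $\fm$, $\fc_0$ is the intersection of its centre with $\fm$, $\fc_0^{\mathrm{reg}}$ consists of the elements of $\fc_0$ with centraliser $\fl_0$, and $e\in\fl_0\cap\fm$ is nilpotent.

Given $x\in\fm$, let $\fl$ be the centraliser of $x_s$ in $\fg$ and let $\fz$ be the centraliser of $x$ in $\fm$. The orthogonal space to $\fz$ in $\fm$ is $\fz^\perp=[\fh,x]$. Define
\[
\fc=\fm\cap\operatorname{centre}(\fl),\quad \fn=\fz\cap[\fl,\fl],\quad \fu=\fz\cap\fz^\perp,\quad \fz'=\fc\oplus\fu,\quad \nu=\dim\fn .
\]
Then $\fz=\fc\oplus\fn$ orthogonally, $x_s\in\fc$ and $\dim\fc\leq r$. A triple for $x_n$ in $[\fl,\fl]$ grades $\fn$ by non-negative weights, and $\fu$ is the part of positive weight. Thus $\fu$ consists of nilpotent elements, contains $x_n$, and is zero if $x_n=0$. It is also the radical of the restriction to $\fn$ of the Killing form of $[\fl,\fl]$. Consequently
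\begin{equation}\label{eq:radical}
\text{the form }\tr(\ad s\,\ad t\,|\,\fl)\text{ on }\fz\text{ has radical }\fz'.
\end{equation}

One always has $\dim\fz\geq r$. A nilpotent $x$ with $\dim\fz=r$ is called \emph{principal}. The weights on $\fz$ are then $2d_i-2$, where $2=d_1<d_2\leq\dots\leq d_r$ are the degrees of the restricted Weyl group. In rank one the nilpotent elements form the quadric $\h{x}{x}=0$, and the principal ones form its open orbit. There are no other non-zero nilpotent orbits for $\RH^k$. For $\CH^k$, $\HH^k$ and $\OH^2$ the others have codimension $k$, $2k-1$ and $5$ in $\fm$: they consist of vectors of pure type, decomposable tensors and pure spinors respectively. Since $n\geq5$, we conclude that in any rank
\begin{equation}\label{eq:principal}
\text{a nilpotent element with }\nu\leq2\text{ is principal.}
\end{equation}

\begin{lem}\label{lem:R}
Assume one of the following.
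\begin{enumerate}
\item[(a)] $x_s\neq0$, and either $\fu=0$ or $\nu\leq2$. Put $\fw=\fu$.
\item[(b)] $x$ is principal nilpotent and $r\leq2$. Let $\fw$ be the part of $\fz$ of weight greater than $2$, so that $\fz'=\fz=\C x\oplus\fw$.
\end{enumerate}
For $s\in\fz'$ the rule $[\xi,x]\mapsto[\xi,s]$, $\xi\in\fh$, defines an endomorphism $R_s$ of $\fz^\perp/\fw$. It is linear in $s$, and $R_x=1$. In case (a), $\fm\cap\fl^\perp$ is a non-zero invariant subspace, and the mean $\lambda(s)$ of the eigenvalues of $R_s$ on it vanishes for $s\in\fu$. In case (b), $R_s$ is nilpotent for $s\in\fw$.
\end{lem}
\begin{proof}
If $x_n\neq0$ and $\nu\leq2$ then $\fn$ is abelian, because $x_n$ is a non-zero element commuting with it. So in all cases $s$ commutes with $\fz$, and therefore $[\fh,s]\subset\fz^\perp$. If $[\xi,x]\in\fw$ then $[x,[\xi,s]]=[[x,\xi],s]=0$, so $[\xi,s]\in\fu$. This shows that $R_s$ is well defined in case (a). On $\fm\cap\fl^\perp$ it is the product of the commuting operators $\ad s$ and $(\ad x)^{-1}$, which is nilpotent when $s\in\fu$.

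In case (b) it suffices to consider $s\in\fw$. If $[\xi,x]\in\fw$ then $\xi$ has only non-negative weights, so $[\xi,s]\in\fw$. Hence $R_s$ is well defined, and it raises weights.
\end{proof}

\section{The dimension of families of minimal surfaces.}\label{sec:dim}

The purpose of this section is to prove the following estimate.

\begin{thm}\label{thm:dim}
Every irreducible subvariety of $\caZ\cap\caH^*$ has codimension at least $m$ in $\caH^*$. If all its Higgs fields have zeroes, its codimension is at least $m+2$.
\end{thm}

\subsection{Tangent vectors to a family.}\label{sec:family}
In \S\ref{sec:family} and \S\ref{sec:estimate}, $G$ may be any real semisimple algebraic group, possibly disconnected. Let $(E_y,\Phi_y)$ be an algebraic family of polystable $G$-Higgs bundles with $\fk=\fp=0$ and $q=0$, over a smooth irreducible variety $Y$. We are free to replace $Y$ by a dense open subset, or by a variety \'etale over it.

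Off a proper closed subset of $C\times Y$, the Higgs field lies locally in one class \eqref{eq:class} and can be written
\begin{equation}\label{eq:normal}
\Phi_y(z)=\Ad k(z,y)\,\big(x(z,y)+e\big)\,dz
\end{equation}
with $k$ and $x\in\fc_0^{\mathrm{reg}}$ holomorphic. There the spaces $\fl,\fz,\fc,\dots$ of \S\ref{sec:Lie} form vector bundles. We keep the same letters for their saturations in $E_\fg$, which are subbundles outside codimension two. After shrinking $Y$ we may assume that they are subbundles on all of $C\times Y$, that \eqref{eq:normal} holds near all but finitely many points of each $C\times\{y\}$, and that $h|_Y$ is a submersion onto its image. If $\Phi\not\equiv0$ we may also assume that its divisor of zeroes $\sum b_p\,p$ has constant degree $b$.

Now restrict to $C\times\{y\}$. We have $H^0(\fz)=\fp=0$. Moreover
\begin{equation}\label{eq:neg}
\text{every non-zero subbundle of $\fu$ has negative degree.}
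\end{equation}
For such a subbundle is killed by $\ad\Phi$, so has degree at most zero. If the degree were zero, polystability would give an invariant complement. This would contain the image of $\ad\Phi$ and hence contain $\fu$, which is absurd.

The cokernel of \eqref{eq:complex} fits into an exact sequence
\[
0\to\caQ\to\coker(\ad\Phi)\to\fz^*\otimes K\to0,\qquad \caQ=(\fz^\perp\otimes K)/[E_\fh,\Phi],
\]
in which $\caQ$ is torsion. There are surjections $\bH^1\to H^0(\coker\ad\Phi)\to H^0(\fz^*\otimes K)$. The image of $v\in T_yY$ in $H^0(\coker\ad\Phi)$ is represented, in any local trivialisation of the family, by the derivative $\dot\Phi$ along $v$. Let $I$ be the space of all these images. Define $\kappa_1$ to be the codimension of the image of $I$ in $H^0(\fz^*\otimes K)$, and $\kappa_2$ to be the codimension of $I\cap H^0(\caQ)$ in $H^0(\caQ)$. Then
\begin{equation}\label{eq:kappa}
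\text{the image of $T_yY$ in $\bH^1$ has codimension at least }\kappa_1+\kappa_2.
\end{equation}
By Serre duality $h^0(\fz^*\otimes K)=-\chi(\fz)$. By \eqref{eq:normal}, $\dot\Phi$ lies generically in $\fz^\perp+\fc$, so
\begin{equation}\label{eq:n}
\h{\dot\Phi}{\fn}=0.
\end{equation}
In local calculations we trivialise $K$ by $dz$.

\begin{lem}\label{lem:orbit}
Suppose that $\Phi_y(p(y))$ lies in a fixed nilpotent orbit $O$, possibly $\{0\}$, for a point $p(y)$ depending holomorphically on $y$. Then $\kappa_2\geq\rk\fz^\perp-\dim O-1$.
\end{lem}
\begin{proof}
Evaluation at $p$ maps $H^0(\caQ)$ onto $\fz^\perp|_p/[\fh,\Phi(p)]$, which has dimension $\rk\fz^\perp-\dim O$. Differentiating the hypothesis gives $\dot\Phi(p)+\dot p\,\partial_z\Phi(p)\in[\fh,\Phi(p)]$. So the image of $I\cap H^0(\caQ)$ has dimension at most one.
\end{proof}

We also need an elementary observation. Let $R$ be a meromorphic endomorphism of a vector bundle near $p$. Let $\ell_p(R)$ be the dimension of the space of principal parts at $p$ of the sections $Rw$, with $w$ holomorphic. By Smith normal form, $\ell_p(R)$ is the largest pole order of a minor of $R$. The coefficients of the characteristic polynomial are sums of minors, so
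\begin{equation}\label{eq:poles}
\ell_p(R)\geq\text{the sum of the pole orders of the eigenvalues of }R.
\end{equation}
Here the eigenvalues are Puiseux series, and a bounded one has pole order zero.

\subsection{The main estimate.}\label{sec:estimate}

\begin{lem}\label{lem:main}
There is a point $y\in Y$ at which
\begin{equation}\label{eq:I}
\kappa_1\geq\nu(g-1)-\deg\fu
\end{equation}
and at which, if $\Phi$ is generically of type (a) in Lemma \ref{lem:R},
\begin{equation}\label{eq:II}
\kappa_1+\kappa_2\geq m+\nu(g-1)-\deg\fu+\big(\rk(\fz^\perp/\fu)-1\big)\,b.
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: comparing centralisers along a fibre of $h$.}
Choose a disc $\Delta\subset C$ and a polydisc $Y_1\subset Y$ such that $h$ is a coordinate projection on $Y_1$ and \eqref{eq:normal} holds on $\Delta\times Y_1$. Let $U$ be a fibre of $h$ in $Y_1$. Let $S\subset C$ be the finite set where the number of distinct eigenvalues of $\ad\Phi_y$ drops; it is the same for all $y\in U$.

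Over $(C\setminus S)\times U$ the semisimple part $\Phi_s$ is holomorphic and locally conjugate into $\fc_0^{\mathrm{reg}}$. The normaliser of $\fl_0$ acts on $\fc_0$ through a finite group. So on this set $\fc$ is a flat bundle with finite monodromy, whose flat sections are those with constant eigenvalues on $\fg$. As $U$ is simply connected, this identifies the bundles $\fc_y$, $y\in U$, over $C\setminus S$. The identification preserves $\Phi_s$, because only finitely many elements of $\fc_0$ have a given characteristic polynomial.

Extend this common bundle to a vector bundle $\caC$ on $C$ by taking the sections whose eigenvalues are bounded near $S$. The projection $\fz'\to\fc$ preserves eigenvalues. It therefore embeds $F_y=\fz'_y/\fu_y$ in $\caC$, holomorphically in $y$, as a subsheaf which equals $\caC$ off $S$.

\smallskip\noindent
\emph{Step 2: after shrinking $U$, the subsheaf $F=\sum_{y\in U}F_y$ of $\caC$ has $H^0(F)=0$.}
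For $p\in S$ let $\Gamma_p$ be the space of flat sections of $\fc$ on a punctured disc about $p$. Each local section of $\caC$ has the form $s_0+o(1)$ for a unique leading term $s_0\in\Gamma_p$. Let $\Gamma_{p,y}$ be the subspace of leading terms of sections of $F_y$. Any $s_0\in\Gamma_p$ is meromorphic as a section of $E_{y,\fm}$, so the eigenspaces of $\ad s_0$ extend across $p$ as subbundles of $E_{y,\fg}$. We claim that the following are equivalent:
\begin{enumerate}
\item $s_0\in\Gamma_{p,y}$;
\item the fibres at $p$ of these subbundles are linearly independent;
\item $s_0$ is holomorphic at $p$ as a section of $E_{y,\fm}$.
\end{enumerate}
Clearly (2) implies (3) and (3) implies (1). Assume (1), and let $s$ be a holomorphic section of $\fz'_y$ whose class has leading term $s_0$. Since $s$ commutes with $s_0$, $\ad s$ preserves the eigenbundle of $\ad s_0$ for each eigenvalue $a$, and its eigenvalues there tend to $a$ at $p$. So the fibres lie in distinct generalised eigenspaces of $\ad s(p)$, which gives (2).

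For given $y$, condition (2) depends only on which weights of $\fc_0$ on $\fg$ agree at $s_0$. Hence there are only finitely many possibilities for $\Gamma_{p,y}$. Shrink $U$ so that each $\Gamma_{p,y}$ has constant dimension. It then varies continuously, and so is independent of $y$.

A global section of $F$ has bounded, hence constant, eigenvalues, so it is flat. At each $p\in S$ it is its own leading term, and so lies in $\Gamma_{p,y}$. By (3) it belongs to $H^0(\fz_y)=0$.

\smallskip\noindent
\emph{Step 3: the estimate for $\kappa_1$.}
Let $y\in U$ and $v\in T_yY$. By \eqref{eq:n}, the image of $v$ in $H^0(\fz^*\otimes K)$ is determined by the restriction of $\h{\dot\Phi}{\cdot}$ to $\fc$. This is a meromorphic section of $\caC^*\otimes K$ which is holomorphic on $F_y$, and over $\Delta$ it equals $\h{\dot x}{\cdot}$. Since $x(z,\cdot)$ is constant on the fibres of $h$ in $Y_1$, it depends only on $dh(v)$. At every other point of $U$ there is a tangent vector with the same image under $dh$. So the functional is holomorphic on all of $F$; that is, it lies in $H^0(F^*\otimes K)$. By Step 2 this space has dimension $-\chi(F)$.

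The form \eqref{eq:radical} is holomorphic on $\fz$, because $\ad\fz$ preserves the subbundle $\fl$. It gives a generically injective map from $\fz/\fz'$ to its dual, so $\deg(\fz/\fz')\leq0$. Let $l_p$ be the length of $F/F_y$ at $p$. Since $\rk\fu+\rk(\fz/\fz')=\nu$, Riemann--Roch gives
\begin{equation}\label{eq:k1}
\kappa_1\geq\chi(F)-\chi(\fz)=\sum_p l_p-\chi(\fu)-\chi(\fz/\fz')\geq\sum_p l_p+\nu(g-1)-\deg\fu .
\end{equation}
This proves \eqref{eq:I}.

From now on assume type (a). The function $\lambda$ of Lemma \ref{lem:R} is a mean of ratios $\alpha(s)/\alpha(\Phi_s)$ over the non-zero weights $\alpha$ of $\fc$. So it is a meromorphic map $\caC\to K^{-1}$ which is independent of $y\in U$. Write $\lambda(F)=K^{-1}(D)$ with $D=\sum D_p\,p$. Then $D_p\geq b_p$, since $z^{-b_p}\Phi$ is a local section of $\fz'$ when $z$ is centred at $p$. For each $p\in S$ the equality $\lambda(F_y)_p=\lambda(F)_p$ holds for some $y$, and hence off a proper analytic subset of $U$. Fix $y$ with $\lambda(F_y)=\lambda(F)$.

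As $q=0$ on $Y$ we have $\h{\dot\Phi}{\Phi}=0$, and so $\h{\dot\Phi}{\Phi_s}=0$ by \eqref{eq:n}. Since $\lambda(\Phi_s)=1$, our functional is determined by its restriction to $F_0=\ker(\lambda|_F)$. By Step 2,
\[
h^0(F_0^*\otimes K)=-\chi(F_0)=-\chi(F)-m+\deg D .
\]
So \eqref{eq:k1} improves to
\begin{equation}\label{eq:k1'}
\kappa_1\geq m-\deg D+\sum_p l_p+\nu(g-1)-\deg\fu .
\end{equation}

\smallskip\noindent
\emph{Step 4: the estimate for $\kappa_2$.}
For $p\in S$ choose a local section $s$ of $\fz'_y$ for which $\lambda(s)$ has pole order $D_p$. Adding a general constant multiple of $z^{-b_p}\Phi$ keeps this property and gives every eigenvalue of $R_s$ pole order at least $b_p$. Some eigenvalue has pole order at least $D_p$, because $\lambda(s)$ is a mean of eigenvalues. By \eqref{eq:poles},
\[
\ell_p(R_s)\geq D_p+\big(\rk(\fz^\perp/\fu)-1\big)b_p .
\]
Since $[E_\fh,s]$ is holomorphic, taking the principal part of $R_sw$ defines a linear map on the stalk $\caQ_p$. Its rank is $\ell_p(R_s)$.

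Suppose that $v$ maps into $H^0(\caQ)$. Then $dh(v)=0$, so $v$ is tangent to $U$. Extend $s$ to a section of $\fz'$ near $(p,y)\in C\times U$. In \eqref{eq:normal} only $k$ varies along $U$. Thus at a general point near $p$, with $\xi=\dot kk^{-1}$,
\[
\dot\Phi=[\xi,\Phi],\qquad \dot s\equiv[\xi,s]+\sigma\pmod{\fu},
\]
where $\sigma$ is the derivative of the image of $s$ in $\caC$. That image stays in $F$, so $\sigma$ is a section of $F$. As $\dot s$ is holomorphic, $R_s\dot\Phi$ and $-\sigma$ have the same principal part in $E_\fm/\fu$, and this depends only on $\sigma$ modulo $F_y$. Hence the image of $I\cap H^0(\caQ)$ under our linear map has dimension at most $l_p$. Taking the direct sum of these maps over $p\in S$ gives
\[
\kappa_2\geq\deg D+\big(\rk(\fz^\perp/\fu)-1\big)b-\sum_p l_p .
\]
Adding this to \eqref{eq:k1'} proves \eqref{eq:II}.
\end{proof}

\subsection{Completion of the estimate.}
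We return to our standing assumptions on $N$. One case is not handled well enough by Lemma \ref{lem:main}.

\begin{lem}\label{lem:nil}
Suppose that $\Phi$ is generically principal nilpotent. At a general point of $Y$ we have $\kappa_1+\kappa_2\geq m+2b$ if $r=1$, and $\kappa_1+\kappa_2\geq m+2$ if $r=2$.
\end{lem}
\begin{proof}
The space $\fw$ of Lemma \ref{lem:R}(b) does not depend on the choice of triple, so it defines a subbundle of rank $r-1$. The line bundle $\fz/\fw$ is generically spanned by $\Phi$. It is therefore $K^{-1}(D)$ for an effective divisor $D$ of degree at least $b$, whose multiplicities we may assume constant on $Y$. By \eqref{eq:n},
\[
\kappa_1=-\chi(\fz)=m-\deg D-\chi(\fw).
\]
Near a point $p(y)$ of $D$ choose a holomorphic section $s$ of $\fz$ with $s\equiv(z-p(y))^{-D_p}\Phi$ modulo $\fw$. All eigenvalues of $R_s$ have pole order $D_p$, so $\ell_p(R_s)\geq(n-2r+1)D_p$. If $\dot p=0$, differentiating as in Step 4 gives $\dot s\equiv R_s\dot\Phi$ modulo $\fw$, so $R_s\dot\Phi$ is holomorphic. Hence the principal parts of $R_s\dot\Phi$ at $p$ span at most one dimension. Summing over $p$ gives $\kappa_2\geq(n-2r)\deg D$, and so
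\[
\kappa_1+\kappa_2\geq m-\chi(\fw)+(n-2r-1)\deg D .
\]
If $r=1$ then $\fw=0$ and $n-3\geq2$. If $r=2$ then $n-5\geq0$, and $-\chi(\fw)\geq g\geq2$ by \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Take $Y$ \'etale over the smooth part of the subvariety and carrying a universal family. Then $T_yY\to\bH^1$ is injective, so by \eqref{eq:kappa} it suffices to bound $\kappa=\kappa_1+\kappa_2$ at one point. There are five cases.

If $\Phi\equiv0$ then $\nu=n$, and \eqref{eq:I} gives $\kappa\geq5(g-1)\geq m+2$.

If $\Phi\not\equiv0$ and $\fu=0$ then \eqref{eq:II} gives $\kappa\geq m$. When $b\geq1$ it gives
\[
\kappa-m\geq\nu+\rk\fz^\perp-1=n-\rk\fc-1\geq n-r-1\geq2 .
\]

If $\fu\neq0$ and $\nu\geq3$ then $\kappa_1\geq m+1$ by \eqref{eq:I} and \eqref{eq:neg}. As $\fg$ has no factor $\fsl_2$, its non-zero orbits have dimension at least four, so $\rk\fz^\perp\geq2$. When $b\geq1$, Lemma \ref{lem:orbit} with $O=\{0\}$ therefore gives $\kappa_2\geq1$.

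If $\fu\neq0$, $\nu\leq2$ and $\Phi_s\neq0$, then $\nu\geq1$, and $\kappa\geq m+2$ by \eqref{eq:II} and \eqref{eq:neg}.

Finally, if $\Phi$ is nilpotent with $\nu\leq2$, then \eqref{eq:principal} shows that Lemma \ref{lem:nil} applies.
\end{proof}

\section{Reducible representations.}\label{sec:red}

\subsection{The size of the reducible locus.}

\begin{lem}\label{lem:red}
We have $\dim(\caH\setminus\caH^*)<d$ and $\dim(\caZ\setminus\caH^*)\leq d-m-2$.
\end{lem}
\begin{proof}
If $\rho$ is reductive but not irreducible, its Zariski closure $G'$ is reductive, with complexified Lie algebra $\fg'\neq\fg$. Up to conjugacy there are countably many possible $G'$, so we may fix one. Let $k$ be the codimension of $\fg'$ and $t$ the dimension of its centre. The deformation complex for $G'$ has $\dim\bH^0+\dim\bH^2\leq t$ at $\rho$. So these representations form a set of dimension at most $d-k(g-1)+t$. This is less than $d$ if $k>t$, and at most $d-m-2$ if $k-t\geq5$.

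If $t=0$, the semisimple algebra $\fg'$ acts faithfully on its orthogonal complement, because $G$ is simple. Thus $\fg'\subset\fso_k$ and $\dim\fg\leq k(k+1)/2$. It follows that $k\geq5$ unless $(\fg,\fg')=(\fso_5,\fso_4)$, when $k=4$.

If $t\geq1$, replacing $\fg'$ by the centraliser of its centre does not increase $k-t$, so consider a proper Levi subalgebra. For $\fg$ simple of rank $l$, at least $l+t-1$ positive roots involve one of $t$ given simple roots. Hence $k-t\geq2l-1$, which is at least $3$, and at least $5$ if $l\geq3$. For $\fso_5$ and $\fg_2$ one checks directly that $k-t\geq5$. If $G$ is complex, each of the two factors of $\fg$ contributes at least $3$.

This proves the first inequality, and the second except in two cases.

Let $G=SO_0(3,2)$ and $\fg'=\fso_4$. The relevant $G'$-Higgs bundles have smooth versal families of dimension $6(g-1)$. Suppose $q$ vanished identically on one of them, and apply Lemma \ref{lem:main} to $G'$, whose Killing form is proportional to that of $G$. We get $\kappa_1+\kappa_2>0$, from \eqref{eq:I} if $\nu>0$ and from \eqref{eq:II} if $\nu=0$. This contradicts \eqref{eq:kappa}. So the locus $q=0$ has dimension at most $6(g-1)-1\leq7(g-1)-2=d-m-2$.

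Let $G=SL(3,\R)$. If $\rho$ commutes with an outer involution then $\fg'\subset\fso_3$ and $k-t\geq5$. Otherwise it commutes with a non-trivial element of $G$, and so is conjugate into $GL(2,\R)\simeq SL^\pm(2,\R)\times\R$. Its Higgs bundle is then an $SL^\pm(2,\R)$-Higgs bundle together with some $\omega\in H^0(K)$, and the equation $q=0$ determines $\omega^2$. So the dimension is at most $3(g-1)\leq5(g-1)-2=d-m-2$.
\end{proof}

\subsection{The local structure of $\caH$.}
Fix a point of $\caH$, and let $V=\bH^1$ and $A=\Aut(E,\Phi)$. The first hypercohomology of $E_\fg\to E_\fg\otimes K$ is $V\oplus V'$, where $V'$ comes from $E_\fm\to E_\fh\otimes K$ and is Serre dual to $V$. For $\xi\in\fp$ the map $\ad\xi:V\to V'$ is symmetric, and defines a quadratic form $\mu_\xi$. These forms make up an $A$-equivariant map $\mu:V\to\fp^*$.

Kuranishi theory identifies the germ of $\caH$ with the quotient by $A$ of the zero set of the obstruction map (see \cite{GGM} and \cite[\S2]{ABC}). That map is exactly $\mu$, by the formality argument of \cite{GM,Sim}. Indeed, put $D''=\bar\partial+\ad\Phi$. A point of the Kuranishi slice is $a=v+(D'')^*\beta$ with $v$ harmonic, and its obstruction pairs with $\xi$ to give $\int\langle[\xi,a]\wedge a\rangle$. Now $\ad\xi$ commutes with $(D'')^*$, and by the K\"ahler identities the kernel and image of $(D'')^*$ pair to zero. So this integral equals $\int\langle[\xi,v]\wedge v\rangle$. Thus the germ of $\caH$ is the germ at the origin of
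\begin{equation}\label{eq:model}
\mu^{-1}(0)/\!\!/A .
\end{equation}

We will use the following criterion, whose proof is in Appendix \ref{app}.

\begin{lem}\label{lem:quad}
Let $\xi\mapsto\mu_\xi$ be a linear map from a complex vector space $P$ to the quadratic forms on another, $V$. Suppose that each non-empty set $\{\xi\neq0:\rk\mu_\xi=j\}$ has dimension less than $j/2$. Then the common zero set of the $\mu_\xi$ is irreducible.
\end{lem}

\begin{prop}\label{prop:local}
The cone $\mu^{-1}(0)$ is irreducible. Consequently the completed local rings of $\caH$ are domains, and each connected component of $\caH$ is an irreducible variety.
\end{prop}
\begin{proof}
By evaluation at a point of $C$, regard $\fk\oplus\fp$ as a $\theta$-stable subalgebra of $\fg$. Partition $\fp\setminus\{0\}$ into the sets
\[
P_{i,j}=\{\xi\neq0:\dim[\fk,\xi]=i,\ \dim[\fh,\xi_s]=j\}.
\]
If $j=0$ then $\xi$ is a non-zero nilpotent element of $\fk\oplus\fp$, so $i\geq1$.

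We claim that $\dim P_{i,j}\leq i+\max(j-1,0)$. An intersection of root hyperplanes in $\fa$ of dimension $t\geq1$ is conjugate to one cut out by $r-t$ simple roots. If $r\geq2$, the other $t$ simple roots and the highest root are non-zero at its general point, so there $j\geq t+1$. If $r=1$ then $j=n-1\geq t+1$. We may assume that $\fa$ contains a Cartan subspace of $\fp$. The claim follows, since finitely many orbits in $\fp$ have a given semisimple part.

Next we bound the rank of $\mu_\xi$ for $\xi\in P_{i,j}$. The Higgs bundle $E_\fg$ is the orthogonal sum of the trivial Higgs bundle $(\fk\oplus\fp)\otimes\caO$ and a complement $E'$. The first summand contributes $\fk\otimes H^1(\caO)\oplus\fp\otimes H^0(K)$ to $V$, and there $\ad\xi$ has rank $2gi$. The second has the $\theta$-stable summand $E''=[\xi_s,E']$, of rank at least $2j-2i$, on which $\ad\xi$ is invertible. The first hypercohomology of $E''$ has dimension at least $(2g-2)\rk E''$, and $\ad\xi$ exchanges its parts in $V$ and $V'$ isomorphically. Hence
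\[
\rk\mu_\xi\geq4i+\max(2j-2i,0)=2i+2\max(i,j)>2\dim P_{i,j},
\]
and Lemma \ref{lem:quad} applies. The reduced coordinate ring of \eqref{eq:model} is therefore a positively graded domain, so its completion at the origin is a domain.
\end{proof}

\subsection{Components without irreducible representations.}
We recall some facts about Hermitian spaces \cite{BIW,BGR}. For these $\fm=\fm^+\oplus\fm^-$. Let $(e,\eta,e')$ be a triple with $e$ in the open orbit of $\fm^+$. The eigenvalues of $\eta$ on $\fm^+$ lie in $\{1,2\}$, and the space is of tube type exactly when $1$ does not occur. The Milnor--Wood inequality says that
\begin{equation}\label{eq:MW}
|\deg E_{\fm^+}|\leq(g-1)\tr(\eta\,|\,\fm^+),
\end{equation}
and $\rho$ is \emph{maximal} when equality holds. In particular the slope of $E_{\fm^+}$ is at most $2g-2$ in absolute value. If the space is not of tube type, a maximal representation preserves a maximal tube subdomain and has non-trivial centraliser.

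\begin{prop}\label{prop:rigid}
A component of $\caH$ is disjoint from $\caH^*$ if and only if $N$ is Hermitian, not of tube type, and the component is maximal.
\end{prop}
\begin{proof}
One direction has just been recalled. For the other, take a point of a component disjoint from $\caH^*$. By Lemma \ref{lem:red} the quotient \eqref{eq:model} has dimension less than $d$, whereas $\dim\mu^{-1}(0)\geq d+\dim\fk$. So no point of $\mu^{-1}(0)$ is stable for the identity component $A^0$. As the cone is irreducible, the Hilbert--Mumford criterion gives a single one-parameter subgroup, with generator $0\neq T\in\fk$, such that $\mu^{-1}(0)\subset A^0\cdot V_{\geq0}$. Here $V_{\geq0}$ is the sum of the non-negative weight spaces.

The cone contains $\fk\otimes H^1(\caO)\simeq\fk^g$, and a general $g$-tuple lies in no proper parabolic subalgebra of $\fk$. So $T$ is central in $\fk$, and $\mu^{-1}(0)\subset V_{\geq0}$. Suppose that the lowest weight $w$ of $V$ were negative. Since $\fp\otimes H^0(K)\subset V$, the weight $2w$ does not occur in $\fp^*\simeq\fp$. So $\mu$ would vanish on $V_w$, a contradiction. Thus $V$ has no negative weights, and nor do $\fk$ and $\fp^*$.

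Write $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ according to the sign of the weight of $T$, and likewise for $\fh$ and $\fm$. The Higgs bundle and $\rho$ reduce to the centraliser of $T$, and $\deg E_{\fg_\pm}=0$. We have shown that
\begin{equation}\label{eq:minus}
\ad\Phi:E_{\fh_-}\to E_{\fm_-}\otimes K
\end{equation}
has no hypercohomology. So its kernel and cokernel have no cohomology, and in particular the cokernel is locally free. The kernel and the Serre dual of the cokernel are subbundles of $E_\fg$ killed by $\ad\Phi$. If non-zero they would have slope $g-1>0$, contrary to semistability. Hence \eqref{eq:minus} is an isomorphism. With $k=\dim\fh_-\geq1$ this gives
\[
\deg E_{\fh_-}-\deg E_{\fm_-}=k(2g-2).
\]
This excludes complex $G$, for which $E_{\fh_-}\simeq E_{\fm_-}$. So $\fg$ is simple.

Let $\zeta$ be the central element of $\fh_0$ such that $\deg E_W=-(2g-2)\tr(\zeta|W)$ for every module $W$ of the reduced structure group. It acts non-trivially on $\fg_0$ only in the spaces $\fm^\pm$ of the Hermitian simple factors. By \eqref{eq:MW} for those factors, its eigenvalues on $\fg_0$ lie in $[-1,1]$. The polynomial $\psi(x)=\det(\ad x:\fh_-\to\fm_-)$ on $\fm_0$ is non-zero, has degree $k$, and satisfies $\psi(\exp(t\ad\zeta)x)=\exp(kt)\psi(x)$. So its monomials involve only coordinates on the $1$-eigenspace of $\zeta$. Choose $e$ in that eigenspace with $\psi(e)\neq0$. Then $e$ is nilpotent and $(\ad e)^3=0$ on $\fg_0$. Complete it to a triple $(e,\eta,e')$ in $\fg_0$.

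Since $\ad e:\fh_-\to\fm_-$ is bijective, each $\theta$-stable irreducible $\fsl_2$-summand of $\fg_-$ has its lowest vector in $\fh$ and its highest in $\fm$. So $\eta$ has only odd weights on $\fg_-$, and dually on $\fg_+$. By parity $\fg_+$ is abelian. Thus $\fg_0\oplus\fg_+$ is a maximal parabolic subalgebra, and we can rescale $T$ to act by $\pm1$ on $\fg_\pm$. The weights of $\eta$ on $\fg_0=[\fg_-,\fg_+]$ are even, so lie in $\{0,\pm2\}$. The top weight space of $\eta$ in the simple algebra $\fg$ is irreducible under the centraliser of $\eta$, which lies in $\fg_0$. If the top weight were odd, this space would split into non-zero parts in $\fg_-$ and $\fg_+$. So the top weight is $2$, and the weights on $\fg_\pm$ are $1$ and $-1$.

Put $J=\frac12(\eta-T)$. Its eigenvalues on $\fg$ are $0$ and $\pm1$. It acts by $0$ on $\fh_\pm$ and by $\mp1$ on $\fm_\pm$. Since $\fg_\pm$ generate $\fg$, we have $\theta=\exp(i\pi\ad J)$. So $J$ is central in $\fh$ and $N$ is Hermitian. The $1$-eigenspace of $J$ is $\fm^+=\fm_-\oplus[\fh_0,e]=[\fh,e]$, so $e$ lies in its open orbit. As $\eta=1$ on $\fm_-$, $N$ is not of tube type.

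Finally, $\h{\zeta}{T}=\h{\eta}{T}=0$ and $\h{\zeta}{\eta}=\h{e}{e'}=\frac12\h{\eta}{\eta}$. The trace of $x\in\fh$ on $\fm^+$ is $\frac12\h{x}{J}$, so $\tr(\zeta|\fm^+)=\frac12\tr(\eta|\fm^+)$. This is equality in \eqref{eq:MW}.
\end{proof}

\section{The components of $\caM(\Sigma,N)$.}\label{sec:proof}

\subsection{The general case.}
We use Grothendieck's connectedness theorem \cite[Exp.~XIII, Thm 2.1]{SGA} in the following form. In the spectrum of a complete Noetherian local domain of dimension $d$, the zero set of $m$ elements of the maximal ideal cannot be disconnected by removing a closed subset of dimension at most $d-m-2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $c$, and let $\caH_0$ be a component of $\caH$ which meets $\caH^*$. By Proposition \ref{prop:local} it is irreducible of dimension $d$. Put $\caZ_0=\caZ\cap\caH_0$.

First, $\caZ_0$ is non-empty and connected. Since $h$ is proper, $(E,t\Phi)$ approaches the compact set $h^{-1}(0)\cap\caH_0$ as $t\to0$, locally uniformly in $(E,\Phi)\in\caH_0$. If this set had two complementary non-empty closed parts, sorting points according to the part they approach would disconnect $\caH_0$. So it is non-empty and connected. It lies in $\caZ_0$, which is invariant under scaling, and the assertion follows.

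Let $B\subset\caZ_0$ be the closed subset where $\rho$ is not irreducible or $\Phi$ has a zero. By Theorem \ref{thm:dim} and Lemma \ref{lem:red}, $\dim B\leq d-m-2$. Every irreducible component of $\caZ_0$ has dimension at least $d-m$. So $\caZ_0\setminus B$ is dense in $\caZ_0$, and by Theorem \ref{thm:dim} it has pure dimension $d-m$.

Suppose that $\caZ_0\setminus B$ were the disjoint union of two non-empty closed subsets. Their closures cover the connected set $\caZ_0$, so they meet, and they do so only in $B$. In the completed local ring of $\caH_0$ at a common point, which is a domain, this contradicts Grothendieck's theorem. By \eqref{eq:M}, $\caM(\Sigma_c,N)\cap\caH_0$ is therefore non-empty, connected and dense in $\caZ_0$.

Now let $c$ vary. The Higgs bundle moduli spaces form a complex analytic space over $\caT_g$, homeomorphic to $\caT_g\times\caR(\pi_1\Sigma,G)$, on which $q$ is a holomorphic section of the pull-back of $T^*\caT_g$ (\cite[Thm 7.5]{AC} and \cite[\S\S2--3]{McI}; see also \cite{CTW}). On the irreducible locus $\bH^2=0$, so this locus is a manifold of dimension $d+m$ which submerses onto $\caT_g$. In an open subset of it, $\caM(\Sigma,N)$ is cut out by $m$ equations, and its fibres have dimension $d-m$. So it has pure dimension $d$ and is a local complete intersection. It is then Cohen--Macaulay, with fibres of the expected dimension over a smooth base, and hence flat. This proves (i).

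Flat maps are open. So the part of $\caM(\Sigma,N)$ over a component of $\caR(\pi_1\Sigma,G)$ containing an irreducible representation maps openly onto $\caT_g$, with connected fibres. It is therefore connected. Over the other components $\caM(\Sigma,N)$ is empty, and Proposition \ref{prop:rigid} identifies them. This proves (ii) and (iii).
\end{proof}

\begin{rem}\label{rem:conv}
Because $\caZ_0\setminus B$ is dense in $\caZ_0$, every set between the two is connected. Also $\caH$ has dimension $d$ wherever the centraliser is finite, so by Lemma \ref{lem:red} any component with such a point meets $\caH^*$. The count of components is thus unchanged if we allow branch points, or ask only that $\rho$ be reductive with finite centraliser.
\end{rem}

\subsection{Symmetric spaces of rank one.}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
Let $O\subset\fm$ be the principal nilpotent orbit. We first show that, at a general point of each irreducible component of $\caM(\Sigma_c,N)$, all values of $\Phi$ lie in $O$. Such a component has codimension $m$ in $\caH^*$, so $\kappa_1+\kappa_2\leq m$. By \eqref{eq:I} and \eqref{eq:neg} we have $\nu\leq2$, so $\Phi$ is generically principal by \eqref{eq:principal}. Then $\fz=K^{-1}$, so $\kappa_1=m$ and $\kappa_2=0$. The other nilpotent orbits have dimension at most $n-3$. If the general $\Phi$ met one of them, Lemma \ref{lem:orbit} would give $\kappa_2\geq1$.

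The punctured null quadric in $\fm$ is smooth and retracts onto the Stiefel manifold of $2$-frames in $\R^n$, which is $2$-connected for $n\geq5$. The complement of $O$ in it has complex codimension at least two, so $O$ is also $2$-connected.

Take two points $(E_0,\Phi_0)$ and $(E_1,\Phi_1)$ of $\caM(\Sigma_c,N)$ with the same topological class, both with all values in $O$. Identify the underlying smooth bundles. Then $\Phi_0$ and $\Phi_1$ are sections of a bundle over a surface with $2$-connected fibre $O$, so they are homotopic. As $H$ acts transitively on $O$, the homotopy lifts to a path of smooth gauge transformations. We may therefore assume that $\Phi_0=\Phi_1$. This field is holomorphic for each of the operators
\[
(1-t)\bar\partial_{E_0}+t\bar\partial_{E_1},\qquad t\in\C .
\]
The resulting Higgs bundle lies in $\caH^*$ for $t$ outside an analytic subset of $\C$. That subset omits $0$ and $1$, so its complement is connected. Hence our two points lie in the same component, and each topological class accounts for at most one component.

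It remains to see which classes occur. For $\RH^k$, $\HH^k$ and $\OH^2$ the maximal compact subgroup is $SO(k)$, $Sp(k)Sp(1)$ and $\operatorname{Spin}(9)$, with fundamental group $\Z_2$, $\Z_2$ and $1$ respectively. These groups are semisimple, so each class is realised by a representation into them. By Theorem \ref{thm:main} each class then occurs in $\caM(\Sigma,N)$. For $\CH^k$ the class is the integer $\deg E_{\fm^+}$. Representations exist exactly when its absolute value is at most $(k+1)(g-1)$ \cite[Thm A]{BGG}. As $\CH^k$ is not of tube type, Theorem \ref{thm:main} removes exactly the two extreme values.
\end{proof}

\begin{rem}\label{rem:conj}
The conjecture in \cite[\S1]{LM} is that in rank one the components are indexed by the topological invariants of linearly full superminimal immersions, these being expected to correspond to Hodge bundles. Theorem \ref{thm:rank1} shows that for $n\geq5$ the only invariant is the class of $\rho$. Read with that correspondence, the conjecture fails for $\RH^n$ with $n\geq5$ odd, since neither component contains a Hodge bundle. Indeed, a Hodge bundle has a skew holomorphic endomorphism $\psi$ of $E_\fm$ with $\psi\Phi=i\Phi$. Its generalised kernel is a non-degenerate summand of odd rank orthogonal to $\Phi$, so the Higgs bundle decomposes.
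\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:quad}.}\label{app}

We use the classical Gauss sum method for forms in many variables (cf.\ \cite{Bir}). The data are defined over a finitely generated subring of $\C$. Reduction modulo a general maximal ideal preserves the dimensions of the rank strata and the number of geometric irreducible components of the zero set $X$. So we may work over a finite field of odd characteristic. Let $\F_Q$ be a finite extension of it and $\epsilon$ a non-trivial additive character of $\F_Q$. Then
\[
\#X(\F_Q)=Q^{-\dim P}\sum_{\xi\in P(\F_Q)}\ \sum_{v\in V(\F_Q)}\epsilon(\mu_\xi(v)).
\]
When $\mu_\xi$ has rank $j$ the inner sum has modulus $Q^{\dim V-j/2}$. By hypothesis the number of non-zero $\xi$ of rank $j$ is $O(Q^{(j-1)/2})$. Separating the term $\xi=0$ gives
\[
\#X(\F_Q)=Q^{\dim V-\dim P}\big(1+O(Q^{-1/2})\big).
\]
Every geometric component of $X$ has dimension at least $\dim V-\dim P$. Letting $Q\to\infty$ through fields over which all of them are defined, the Lang--Weil estimate \cite{LW} shows that there is only one. \qed

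\end{document}
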